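\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\longrightarrow}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cok}{coker}

\begin{document}

\title{Pure resolutions over hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degree sequences of pure resolutions over an arbitrary graded
hypersurface ring. If the ring has dimension $n$ and degree $e$, an infinite strictly
increasing sequence $(d_i)$ occurs if and only if $d_{i+2}\geq d_i+e$ for all $i$,
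with equality for $i\geq n$.

In characteristic zero we also classify the sequences realized by Cohen--Macaulay
modules over any cubic hypersurface, and those realized over the polynomial ring by
Cohen--Macaulay modules annihilated by a given form.
\end{abstract}

\maketitle

\section{Introduction}

A minimal graded free resolution is {\em pure of type} $d=(d_0<d_1<\cdots)$ if its
$i$-th term is nonzero and generated in the single degree $d_i$. Over a polynomial
ring the possible types are known. Every increasing sequence whose length is allowed by
the syzygy theorem occurs, and it occurs for a Cohen--Macaulay module. This was
conjectured by Boij and S\"oderberg in \cite{BS}, and proved by Eisenbud, Fl\o ystad
and Weyman \cite{EFW} in characteristic zero and by Eisenbud and Schreyer \cite{ES}
in general.

Here we consider the same problem over a hypersurface ring $R=k[x_0,\ldots,x_n]/(f)$,
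where $f$ is a form of degree $e\geq 2$. Finite resolutions are obtained from a Noether
normalization, so the problem is to find the types of the infinite ones.
Berkesch, Burke, Erman and Gibbons \cite{BBEG} described the cone of Betti tables for
$n=0$, with consequences for maximal Cohen--Macaulay modules in any dimension, and for
quadrics in two variables. In more variables and in characteristic zero, the
$\Z/2$-graded construction of \cite{EFW} applies to the square of a linear form, and
Sam and VandeBogert \cite{SV} constructed pure resolutions of all types over quadrics
of odd rank. For other rings of minimal multiplicity see \cite{KS} and \cite{AJK}.
When $e\geq 3$ the ring $R$ is no longer Koszul, and for $n\geq 1$ even the residue
field fails to have a pure resolution, as observed in \cite{BBEG}. To our knowledge the
types had not been determined in this case.

In section \ref{roots} we recall that $f$ has an $e$-th root which is a matrix of
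linear forms, and we use it to transfer modules from the hypersurface $\eps^e=0$ to $R$.
In section \ref{sequences} we solve the problem for all $f$ and over any field, see
Theorem \ref{main}. An infinite strictly increasing sequence is the type of a pure
resolution over $R$ if and only if
$$d_{i+2}\geq d_i+e \quad \mbox{for all $i\geq 0$}, \qquad \qquad
  d_{i+2}=d_i+e \quad \mbox{for all $i\geq n$}.$$

The modules obtained there need not be Cohen--Macaulay. Sections \ref{pieri} and
\ref{strings} contain a second construction, in characteristic zero, which does give
Cohen--Macaulay modules. It consists in making a nilpotent operator act on a direct sum
of the complexes of \cite{EFW}. In section \ref{CM} we deduce that a Cohen--Macaulay
module with a pure resolution of given type over the polynomial ring can be chosen to
be annihilated by $f$ if and only if no difference $d_i-d_{i-1}$ exceeds $e$. We then
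classify the types of Cohen--Macaulay modules of each codimension over an arbitrary
cubic hypersurface. For $e\geq 4$ we prove the Cohen--Macaulay refinement of Theorem
\ref{main} only under an additional hypothesis on $d$, see Theorem \ref{main-CM} and
Remark \ref{open}.

Throughout, $k$ is a field, $S=k[x_0,\ldots,x_n]$, $f\in S$ is a nonzero form of
degree $e\geq 2$ and $R=S/(f)$, so that $\dim R=n$. Modules are graded and finitely
generated. The codimension of an $R$-module $M$ is $n-\dim M$. The numbers
$g_i=d_i-d_{i-1}$ are called the {\em gaps} of $d$.

\section{Linear roots of a form} \label{roots}

Let $q$ be a primitive $e$-th root of unity in characteristic zero. The Gaussian
binomial coefficients $\binom{e}{j}_q$ vanish for $0<j<e$. Hence, in any algebra over
$\Z[q]$,
\begin{equation} \label{q-binomial}
YX=qXY \qquad \mbox{implies} \qquad (X+Y)^e=X^e+Y^e.
\end{equation}
The next lemma is well known from the theory of generalized Clifford algebras, see
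\cite{Ch} and \cite{BH}. We include the proof, since the same device is used again in
section \ref{strings}.

\begin{lem}[Childs, Backelin--Herzog] \label{root}
For some $r\geq 1$ there is an $r\times r$ matrix $D$ of linear forms over $S$ with
$D^e=f\cdot 1$.
\end{lem}

\begin{proof}
We may work over the finite dimensional $k$-algebra $k\otimes_{\Z}\Z[q]$ and restrict
scalars at the end. We construct $D$ together with a constant matrix $J$ such that
$J^e=1$ and $JD=qDJ$. For a product $\ell_1\cdots\ell_e$ of linear forms, take a basis
$(v_j)_{j\in\Z/e}$ and put $Dv_j=\ell_jv_{j+1}$ and $Jv_j=q^jv_j$. If $(D,J)$ and
$(D',J')$ work for two forms, then by (\ref{q-binomial}) the pair
$(D\otimes 1+J\otimes D',\,J\otimes J')$ works for their sum.
\end{proof}

For $0\leq c\leq n$ we introduce the standard graded rings
$$P=k[y_1,\ldots,y_c], \qquad S'=P[\eps], \qquad R'=S'/(\eps^e).$$

\begin{prop} \label{transfer}
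Let $k$ be infinite and let $M'$ be a nonzero $R'$-module of finite length. Then there
is a Cohen--Macaulay $R$-module $M$ of codimension $c$ whose graded Betti numbers over
$R$ and over $S$ are $r$ times those of $M'$ over $R'$ and over $S'$, respectively.
\end{prop}

\begin{proof}
Choose linear forms such that $\ell_1,\ldots,\ell_n,f$ is a system of parameters of $S$.
Let $Q=k[y_1,\ldots,y_n,\eps]$ act on $W=S^r$ by $y_j\mapsto\ell_j$ and
$\eps\mapsto D$. This action commutes with that of $S$, and $\eps^e$ acts as $f$. So $W$
is finite over $Q$ and $y_1,\ldots,y_n,\eps^e$ is a regular sequence on it. Therefore
$W$ is free over $Q$, hence over $S'$, and $W/\eps^eW=R^r$ is free over $R'$.

Put $M=M'\otimes_{S'}W$. The functor $-\otimes_{S'}W$ is exact and takes $S'(-j)$ to
$S(-j)^r$ and $R'(-j)$ to $R(-j)^r$. It takes forms of positive degree to matrices of
forms of positive degree, so it preserves minimal free resolutions. Finally $M$ is
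nonzero and free of finite rank over $k[\ell_{c+1},\ldots,\ell_n]$, so it is
Cohen--Macaulay of dimension $n-c$.
\end{proof}

\section{Degree sequences} \label{sequences}

We use the following results of Eisenbud \cite[\S\S 5--6]{Ei}. A matrix factorization
of $f$ gives a maximal Cohen--Macaulay $R$-module together with a free resolution of
period two. Conversely, the minimal resolution $F$ of a maximal Cohen--Macaulay module
without free summands arises in this way, so that $F_{i+2}\simeq F_i(-e)$.

\begin{dfn}
An infinite strictly increasing sequence of integers $d=(d_0,d_1,\ldots)$ is
{\em admissible} if $d_{i+2}\geq d_i+e$ for all $i\geq 0$, with equality for $i\gg 0$.
Its {\em index} is the least $p\geq 0$ such that equality holds for all $i\geq p$.
\end{dfn}

\begin{prop} \label{necessary}
Let $M$ be an $R$-module with an infinite pure resolution of type $d$. Then $d$ is
admissible of index at most $n$. If $M$ is Cohen--Macaulay of codimension $c$, the index
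is at most $c$.
\end{prop}

\begin{proof}
Let $(F,\partial)$ be the resolution and let $M_i=\cok(\partial_{i+1})$ be the $i$-th
syzygy module. It is maximal Cohen--Macaulay for $i\geq n$, and for $i\geq c$ in the
second case. For such $i$ it is the sum of a free module and of a nonzero module without
free summands. Periodicity for the latter gives $d_{i+2}=d_i+e$.

For the inequality we use a classical lifting argument. Suppose that $d_{i+2}<d_i+e$,
and lift $\partial_{i+1}$ and $\partial_{i+2}$ to homogeneous matrices $A$ and $B$ over
$S$. The entries of $AB$ are multiples of $f$ of degree less than $e$, so $AB=0$. We
claim that $f$ is a nonzerodivisor on $\cok(A)$. Indeed, if $fv=Au$, then the exactness
of $F$ gives $u=Bw+fu'$. Hence $fv=fAu'$ and $v=Au'$. It follows that a finite free
resolution of $\cok(A)$ over $S$ reduces modulo $f$ to a free resolution of $M_i$. This
is impossible because $F$ is infinite.
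\end{proof}

\begin{thm} \label{main}
Let $k$ be any field. An infinite sequence $d$ is the type of a pure resolution over
$R$ if and only if it is admissible of index at most $n$.
\end{thm}

\begin{proof}
By Proposition \ref{necessary} only existence has to be proved. Put $a=d_{n+1}-d_n$.
Since $d_{n+1}<d_{n+2}=d_n+e$ we have $0<a<e$. With $D$ as in Lemma \ref{root}, define
$N$ by
$$0\rt S(-d_{n+1})^r\xrightarrow{\ D^a\ }S(-d_n)^r\rt N\rt 0.$$
The matrix factorization $(D^a,D^{e-a})$ shows that $N$ is a maximal Cohen--Macaulay
$R$-module with a pure resolution of type $(d_n,d_{n+1},\ldots)$. This settles the case
$n=0$. For $n\geq 1$ we exhibit $N$ as an $n$-th syzygy, by resolving its dual and
truncating at each step.

For a module $Z$, let $t_j(Z)$ be the top degree of $\Tor_j^S(Z,k)$, or $-\infty$ if
this group is zero. Note that it is computed over $S$. We construct $R$-modules
$Z_n,\ldots,Z_0$ such that, for $1\leq i\leq n$,
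\begin{equation} \label{bounds}
t_0(Z_i)\leq -d_{i-1}, \qquad t_1(Z_i)\leq e-d_i, \qquad
t_j(Z_i)\leq j-d_{i-1} \quad (j\geq 2).
\end{equation}
We start with $Z_n=N^*=\Hom_R(N,R)\simeq\Ext^1_S(N,S)(-e)$. It has projective dimension
one over $S$, with $t_0=e-d_{n+1}\leq -d_{n-1}$ and $t_1=e-d_n$. So (\ref{bounds}) holds
for $i=n$.

Given $Z_i$, let $Y_i\subset Z_i$ be the sum of its components of degree at least
$-d_{i-1}$. By the first bound, $Y_i$ is generated in degree $-d_{i-1}$. Define
$Z_{i-1}$ by a minimal free cover
\begin{equation} \label{cover}
0\rt Z_{i-1}\rt G_{i-1}\rt Y_i\rt 0,
\end{equation}
where $G_{i-1}$ is a sum of copies of $R(d_{i-1})$. The module $Z_i/Y_i$ has finite
length and lies in degrees less than $-d_{i-1}$, so the Koszul complex gives
$t_{j+1}(Z_i/Y_i)\leq j-d_{i-1}$. Hence
$$t_1(Y_i)\leq\max(e-d_i,\,1-d_{i-1}), \qquad t_j(Y_i)\leq j-d_{i-1}\quad (j\geq 2).$$
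Now $G_{i-1}$ has projective dimension at most one over $S$, with
$t_1(G_{i-1})\leq e-d_{i-1}$, and $G_{i-1}\otimes k\to Y_i\otimes k$ is bijective. For
$i\geq 2$, the sequence (\ref{cover}) therefore yields
\begin{align*}
t_0(Z_{i-1})&\leq t_1(Y_i)\leq -d_{i-2},\\
t_1(Z_{i-1})&\leq\max(t_1(G_{i-1}),\,t_2(Y_i))\leq e-d_{i-1},\\
t_j(Z_{i-1})&\leq t_{j+1}(Y_i)\leq j+1-d_{i-1}\leq j-d_{i-2} \qquad (j\geq 2).
\end{align*}
The first line uses $d_i\geq d_{i-2}+e$ and the second uses $e\geq 2$. This proves
(\ref{bounds}) for $Z_{i-1}$.

We have obtained a complex $G_0\to\cdots\to G_{n-1}\to N^*$. Consider its dual
\begin{equation} \label{dual}
0\rt N\rt G_{n-1}^*\rt\cdots\rt G_0^*.
\end{equation}
At a prime other than the irrelevant ideal, $Y_i$ and $Z_i$ coincide, so the $G_i$ form
the beginning of a free resolution of $N^*$. Since $\Ext^j_R(N^*,R)=0$ for $j>0$, the
homology of (\ref{dual}) in positive degrees has finite length. All nonzero terms of
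(\ref{dual}) have depth $n$, so this homology vanishes by the acyclicity lemma of
Peskine and Szpiro \cite{PS}.

Splicing (\ref{dual}) with the resolution of $N$ gives a free resolution whose $i$-th
term is a sum of copies of $R(-d_i)$. It is minimal because $d$ is strictly increasing.
If one of its terms were zero, all the following ones would vanish by Nakayama's lemma,
whereas $N\neq 0$. So it is pure of type $d$.
\end{proof}

\begin{rmk}
The finite types over $R$ are exactly the sequences $d_0<\cdots<d_m$ with $m\leq n$.
The bound is the Auslander--Buchsbaum formula. Existence follows from \cite{ES} by base
change along a linear Noether normalization, after a finite extension of $k$ if
necessary. So Theorem \ref{main} completes the list of all types over $R$.
\end{rmk}

\section{Pieri maps} \label{pieri}

From now on $k$ has characteristic zero. Write $P=\Sym V$, where $\dim V=c$. We order
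integer sequences componentwise and denote by $|s|$ the sum of the entries of $s$. For a
strictly increasing $s\in\Z^c$, let $U_s$ be the irreducible representation of $\GL(V)$
with highest weight $(1-s_1,2-s_2,\ldots,c-s_c)$, and let $P_s=U_s\otimes P$, generated
in degree zero. If $s\in\Z^c$ is not strictly increasing, put $P_s=0$.

Let $s\leq s'$ be strictly increasing. By Pieri's formula, the equivariant $P$-linear
maps $P_s\to P_{s'}$ have degree $|s'|-|s|$. They form a space of dimension one if
\begin{equation} \label{strip}
s'_j<s_{j+1} \qquad \mbox{for $1\leq j<c$},
\end{equation}
and they vanish otherwise. Call $s\to s'$ a {\em step} if $|s'|=|s|+1$. We need the
following result of Olver \cite{Ol}, proved also in \cite[\S 1]{SW}: if (\ref{strip})
holds, then any composition of nonzero equivariant maps along a chain of steps from $s$
to $s'$ is nonzero. The possibility of normalizing these maps coherently also goes back
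to \cite{Ol}. We prove the version that we need.

\begin{lem} \label{coherent}
Fix an integer $m$ and consider sequences in $\Z^c$ with entries at most $m$. There are
equivariant maps $\pi_{s,s'}\colon P_s\to P_{s'}$, for all $s\leq s'$, such that
$$\pi_{s,s}=1, \qquad \pi_{s',s''}\circ\pi_{s,s'}=\pi_{s,s''}.$$
If $s$ and $s'$ are strictly increasing, then $\pi_{s,s'}\neq 0$ exactly when
(\ref{strip}) holds.
\end{lem}

\begin{proof}
Consider first only strictly increasing sequences. If several entries of $s$ can each be
raised by a step, then they can be raised one after another in any order, and the result
satisfies (\ref{strip}). We choose nonzero maps for the steps starting at $s$ by
descending induction on $|s|$, in such a way that all squares of steps commute. Choose
the map for one entry $j_0$ arbitrarily. For any other entry $j$ that can be raised,
scale its map so that the square in the directions $j_0,j$ commutes. For
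$j,j'\neq j_0$, the two compositions around the square in the directions $j,j'$ differ
by a scalar. The other five faces of the cube in the directions $j_0,j,j'$ commute, and
the composition across this cube is nonzero. So the scalar is $1$.

If $s<s'$, raising the last entry in which they differ is a step, so there is a chain
of steps from $s$ to $s'$. By induction on the length, any two such chains give the same
composition, which we call $\pi_{s,s'}$.

Finally put $\pi_{s,s'}=0$ if $s$ or $s'$ is not strictly increasing. The composition
rule remains true. Indeed, if $s\leq s'\leq s''$ and $s'_j\geq s'_{j+1}$, then
$s''_j\geq s_{j+1}$, so $\pi_{s,s''}=0$.
\end{proof}

We take $m$ larger than all the integers that occur below, and often omit the subscripts
of $\pi$. Let $\gamma=(\gamma_0\leq\cdots\leq\gamma_c)$, and let $\gamma\setminus i$ be
the sequence obtained by deleting $\gamma_i$. Define
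$$F(\gamma)_i=P_{\gamma\setminus i}(-\gamma_i), \qquad
\partial=\pi\colon F(\gamma)_i\rt F(\gamma)_{i-1}.$$
The following is \cite[Theorem 3.2]{EFW}, up to a twist by a power of $\det V$.

\begin{prop}[Eisenbud--Fl\o ystad--Weyman] \label{efw}
If $\gamma$ is strictly increasing, then $F(\gamma)$ is a pure resolution of type
$\gamma$ of a $P$-module of finite length.
\end{prop}

If $\gamma_{i-1}=\gamma_i$ for some $i$, then $F(\gamma)_i\to F(\gamma)_{i-1}$ is the
identity and the other terms vanish, so $F(\gamma)$ is a contractible complex. By Lemma
\ref{coherent}, for any weakly increasing $\gamma\leq\gamma'$ the maps
$\pi_{\gamma\setminus i,\gamma'\setminus i}$ form a morphism of complexes
\begin{equation} \label{chain-map}
F(\gamma)\rt F(\gamma') \qquad \mbox{of degree $|\gamma'|-|\gamma|$}.
\end{equation}
Pieri maps were used to construct morphisms between pure resolutions also in \cite{BEKS}.

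\section{Resolutions by strings} \label{strings}

For a finite interval $I$ of integers, let $A_I$ be the cyclic $k[\eps]$-module which
has dimension one in each degree belonging to $I$ and is zero in the other degrees. We
think of it as a string of length $\#I$.

\begin{dfn}
A nonzero $R'$-module $F$ has {\em shape} $I$ if it is free over $P$ and
$F\otimes_Pk$ is a direct sum of copies of $A_I$.
\end{dfn}

We want to resolve a module of finite length by modules of prescribed shapes
$I_0,\ldots,I_c$. If consecutive intervals have at most one point in common, we will
take the sum of the complexes $F(\gamma)$ with $\gamma_i\in I_i$. A larger overlap
requires a correction, which we first construct in one variable.

Give $t$ the bidegree $(1,-1)$. For a bidegree $(h,s)$, we call $h$ the {\em degree},
$s$ the {\em position} and $h+s$ the {\em weight}. Let $\langle h,s\rangle$ be the free
$k[t]$-module on one generator of bidegree $(h,s)$. A homomorphism has {\em order}
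$\delta$ if it has bidegree $(\delta,0)$. A nonzero homomorphism
$\langle h,s\rangle\to\langle h',s'\rangle$ of order $\delta$ exists only if $s\leq s'$
and $h'+s'=h+s+\delta$, and it is then a scalar multiple of $t^{s'-s}$.

We consider complexes in homological degrees $1$ and $0$, with differential of order
zero. The identity map of $\langle h,s\rangle$ is called a {\em trivial} complex. For
$u<w$ put
$$L(u,w)\colon \qquad \langle w,u\rangle\xrightarrow{\ t^{w-u}\ }\langle u,w\rangle.$$
Its cokernel $\bar L(u,w)$ is cyclic of length $w-u$, generated in bidegree $(u,w)$.

\begin{lem} \label{pair}
Let $I$ and $I'$ be intervals with $\#I=e$, $\#I'\leq e$, $\min I<\min I'$ and
$\max I\leq\max I'$. There is a complex $C=(C_1\to C_0)$ of bigraded free
$k[t]$-modules, with an endomorphism $\eps$ of order one, such that:
\begin{enumerate}[i)]
\item $\eps^e=0$;
\item $C$ is the direct sum of trivial complexes and of the $L(u,w)$ with $(u,w)$ in a
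set $\Omega\subset I\times I'$, which contains $(\min I,\min I')$;
\item in each position, the $k[\eps]$-module $C_0/tC_0$ is zero or $A_I$, and
$C_1/tC_1$ is zero or $A_{I'}$.
\end{enumerate}
\end{lem}

\begin{proof}
After a translation we have $I=[0,e-1]$ and $I'=[g,b]$, with $g\geq 1$ and
$e-1\leq b\leq g+e-1$. Give $\eps$ the bidegree $(1,0)$ and a new variable $z$ the
bidegree $(0,-1)$. Let $H=k[t,\eps,z]/(\eps^e,z^e)$, with its generator placed in
bidegree $(0,g+e-1)$. The element $\tau=t-\eps z$ has the same bidegree as $t$, and
$$H/\tau^gH=k[\tau]/(\tau^g)\otimes_k k[\eps,z]/(\eps^e,z^e), \qquad t=\tau+\eps z.$$
Place the generators of the two factors in bidegrees $(0,g-1)$ and $(0,e)$. Under the
action of $\eps z$, the second factor is the sum of the cyclic modules generated by the
powers of $z$ and of $\eps$. These are $\bar L(0,w)$ for $1\leq w\leq e$ and
$\bar L(u,e)$ for $1\leq u<e$. By the Clebsch--Gordan formula, the tensor product of the
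first factor with $\bar L(u,w)$ is
$$\bigoplus_{0\leq j<\min(g,\,w-u)}\bar L(u+j,\,w+g-1-j).$$
So $H/\tau^gH$ is a direct sum of $k[t]$-modules of the form $\bar L(u,w)$.

Divide $H$ and $H/\tau^gH$ by the $k[t]$-submodules generated by the elements of
position greater than $b$, and call the quotients $C_0$ and $E$. These submodules are
stable under $\eps$. The module $C_0$ is free over $k[t,\eps]/(\eps^e)$ on the powers of
$z$ of bidegrees $(0,w)$ with $w\in I'$, which gives iii) for $C_0$. The module $E$ is
the sum of the summands $\bar L(u,w)$ of $H/\tau^gH$ with $w\leq b$. Since $E/tE$ is a
quotient of $C_0/tC_0$, these pairs are distinct and form a subset $\Omega$ of
$I\times I'$.

Put $C_1=\ker(C_0\to E)$. Then $C$ is a free resolution of $E$ over $k[t]$, so it is the
sum of the minimal resolution and of trivial complexes. Over $k[t,\eps]$, the module
$C_1$ is generated by the images of the elements $\tau^gz^j$ with $0\leq j<e$. These
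have degree $g$ and distinct positions. As $g\geq 1$, the generator of $C_0$ of bidegree
$(0,g)$ survives in $E/tE$, and ii) follows.

Moreover $C_1/tC_1$ is a sum of at most $e$ strings, lying in distinct positions and
starting in degree $g$. By the decomposition of $C$, every basis element of $C_1$ has
degree at most $\max(b,e-1)=b$. So each string has length at most $\#I'$. The sum of the
lengths is the rank of $C_1$, which equals the rank $e\cdot\#I'$ of $C_0$. Hence every
string is $A_{I'}$.
\end{proof}

\begin{prop} \label{construction}
Let $I_0,\ldots,I_c$ be intervals with at most $e$ elements and with
$\min I_0<\cdots<\min I_c$. Call $i$ an {\em overlap} if $\max I_{i-1}>\min I_i$.
Assume that no two overlaps are consecutive, and that each overlap $i$ satisfies
$\#I_{i-1}=e$ and $\max I_{i-1}\leq\max I_i$. Then there is an exact sequence of
$R'$-modules
$$0\rt F_c\rt\cdots\rt F_0\rt M'\rt 0$$
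where $F_i$ has shape $I_i$ and $M'$ is nonzero of finite length.
\end{prop}

\begin{proof}
By restriction of scalars we may assume that $q\in k$. Divide $\{0,\ldots,c\}$ into
{\em blocks}, namely the pairs $\{i-1,i\}$ where $i$ is an overlap, and the remaining
singletons. For a singleton $B=\{i\}$ put $\Omega_B=I_i$. For a pair $B=\{i-1,i\}$, let
$C^B$ and $\Omega_B$ be given by Lemma \ref{pair} for $I_{i-1}$ and $I_i$, and fix a
decomposition as in ii). Every $\gamma\in\prod_B\Omega_B$ is weakly increasing, and the
strictly increasing sequence $(\min I_0,\ldots,\min I_c)$ is among them.

\smallskip
{\em The complex.} Let $B=\{i-1,i\}$ be a pair and let
$\omega\in\prod_{B'\neq B}\Omega_{B'}$. Denote by $\omega(s)\in\Z^c$ the sequence
obtained from $\omega$ by inserting the single entry $s$ at the place of $B$. By Lemma
\ref{coherent}, the rules
$$\langle h,s\rangle\mapsto P_{\omega(s)}(-h), \qquad
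t^{s'-s}\mapsto\pi_{\omega(s),\omega(s')}$$
define a $k$-linear functor $\Phi_\omega$, which takes maps of order $\delta$ to maps of
degree $\delta$. It takes $L(u,w)$ to $F(\gamma)_i\to F(\gamma)_{i-1}$, where $\gamma$
is obtained from $\omega$ by inserting $(u,w)$. Define
$$F=\bigoplus_{\gamma\in\prod\Omega_B}F(\gamma)\ \oplus\ \bigoplus_{B,\omega,K}\Phi_\omega(K).$$
Here $B$ runs over the pairs, $K$ runs over the trivial summands of $C^B$, and
$\Phi_\omega(K)$ is placed in the two homological degrees belonging to $B$. In these two
degrees $F$ equals $\bigoplus_\omega\Phi_\omega(C^B)$. By Proposition \ref{efw} and the
remark following it, $F$ is a free resolution of a nonzero $P$-module $M'$ of finite
length, and $F_i\neq 0$ for $0\leq i\leq c$.

\smallskip
{\em One operator for each block.} Let $B$ be a pair and let $v,v'\in\Omega_B$. A
morphism of complexes $L(v)\to L(v')$ of any order has the same scalar coefficient in
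both terms. Let $\mu_{v,v'}$ be this coefficient for the corresponding component of
$\eps$. It vanishes unless $v\leq v'$ and $|v'|=|v|+1$. If $B$ is a singleton, put
$\mu_{v,v'}=1$ for $v'=v+1$ and $\mu_{v,v'}=0$ otherwise.

We define a $P$-linear endomorphism $\theta_B$ of $F$ of degree one. If $B$ is a pair
and $j\in B$, it acts on $F_j$ as $\bigoplus_\omega\Phi_\omega(\eps)$. In all other
cases each summand of $F_j$ carries a label $v\in\Omega_B$, and $\theta_B$ maps it by
$\mu_{v,v'}\pi$ to the summands obtained by changing this label to $v'$.

The map $\theta_B$ commutes with the differential. Indeed, its components
$F(\gamma)\to F(\gamma')$ are multiples of (\ref{chain-map}). Its components between
summands of the form $\Phi_\omega(K)$ are given by the same map in both terms. The
remaining components go from some $\Phi_\omega(K)$ to some $F(\gamma)$, or in the
opposite direction. They have the form $(\varphi,\partial\varphi)$ or
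$(\psi\partial,\psi)$ in the two homological degrees of $B$ and vanish elsewhere, so they
are chain maps because $\partial^2=0$. Moreover the operators $\theta_B$ commute with
each other. This is because they change different labels, their coefficients depend only
on the label being changed, and the maps $\pi$ compose as in Lemma \ref{coherent}.

We claim that $\theta_B^e=0$. For a singleton this holds because $\#I_i\leq e$. For a
pair it holds on $F_j$ with $j\in B$, since $\Phi_\omega$ is a functor. For $j\notin B$
the components of $\theta_B^e$ are $(\mu^e)_{v,v'}\pi$, where $v=(u,w)$ and
$v'=(u',w')$. Suppose that $(\mu^e)_{v,v'}\neq 0$. Since $\eps^e=0$ on $C^B$, some
nonzero morphism $L(v)\to L(v')$ must factor through a trivial complex on
$\langle h,s\rangle$. This morphism is nonzero in both terms. Homological degree $0$
gives $w\leq s$, and homological degree $1$ gives $s\leq u'$. So $u'\geq w$, condition
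(\ref{strip}) fails, and $\pi=0$. This proves the claim.

\smallskip
{\em The action of $\eps$.} Define the $B$-weight of a summand to be $|v|$ if it carries
the label $v\in\Omega_B$, and $h+s$ if it comes from a trivial summand of $C^B$ on
$\langle h,s\rangle$. The differential preserves all weights, while $\theta_B$ raises the
$B$-weight by one and preserves the others. Let $J_B$ act as $q^a$ on the summands of
$B$-weight $a$. With the blocks in their natural order, put
$$\eta_B=\theta_B\prod_{B'<B}J_{B'}, \qquad \eps=\sum_B\eta_B.$$
Then $\eta_B^e=0$, and $\eta_B\eta_{B'}=q\,\eta_{B'}\eta_B$ for $B'<B$. So $\eps^e=0$ by
(\ref{q-binomial}), and $F$ is a complex of $R'$-modules.

It remains to compute the shapes. The map $\pi_{s,s'}\otimes_Pk$ vanishes unless $s=s'$.
Hence only the block containing $j$ contributes to the action of $\eps$ on
$F_j\otimes_Pk$, and it preserves the index $s\in\Z^c$ of each summand. On the part with
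a given index, the operators $J_{B'}$ of the other blocks act by nonzero scalars. This
part is therefore zero or isomorphic to $U_s\otimes A_{I_j}$. For a singleton this is
the definition of $\mu$, and for a pair it is Lemma \ref{pair} iii).
\end{proof}

\section{Cohen--Macaulay modules} \label{CM}

Let $F$ have shape $I=[a,b-1]$. The sequence $y_1,\ldots,y_c$ is regular on $F$, on $S'$
and on $R'$, so the Betti numbers of $F$ can be computed after dividing by it. Thus $F$
has a pure resolution of type $(a,b)$ over $S'$. Over $R'$ it is free and generated in
degree $a$ if $\#I=e$. Otherwise it has a pure resolution over $R'$ of type
$(a,b,a+e,b+e,\ldots)$.

\begin{lem} \label{degenerate}
Let $T$ be $S'$ or $R'$, and let $F$ be a finite left resolution of $M'$ by $T$-modules.
Assume that $\Tor_j^T(F_i,k)$ is concentrated in degree $d_{i+j}$ for all $i$ and $j$,
where $d$ is strictly increasing. Then
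$$\Tor_l^T(M',k)\simeq\bigoplus_{i+j=l}\Tor_j^T(F_i,k).$$
\end{lem}

\begin{proof}
There is a spectral sequence with $E^1_{i,j}=\Tor_j^T(F_i,k)$ converging to
$\Tor_{i+j}^T(M',k)$. Its differentials preserve the degree and lower $i+j$, so they
vanish.
\end{proof}

We look first at resolutions over $S$. For $d=(0,1)$ the next statement is the existence
of Ulrich modules over hypersurfaces, proved in \cite{BH}.

\begin{thm} \label{annihilated}
Let $k$ have characteristic zero, let $0\leq c\leq n$ and let
$d=(d_0<\cdots<d_{c+1})$. There is a Cohen--Macaulay $S$-module annihilated by $f$, with
a pure resolution of type $d$ over $S$, if and only if all the gaps of $d$ are at
most $e$.
\end{thm}

\begin{proof}
Let $(G,\partial)$ be such a resolution. Multiplication by $f$ is homotopic to zero
through maps $\sigma_i\colon G_i(-e)\to G_{i+1}$. If $g_{i+1}>e$ for some $i\leq c$, then
$\sigma_i=0$, so $f=\sigma_{i-1}\partial_i$ on $G_i$. For $i=0$ this says that $f$
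annihilates $G_0$. For $i>0$ it makes $\partial_i$ injective, although $G_{i+1}\neq 0$
and $G$ is minimal. Both are impossible.

Conversely, the intervals $I_i=[d_i,d_{i+1}-1]$ have at most $e$ elements and no
overlaps, so Proposition \ref{construction} applies. Each $F_i$ has a pure resolution of
type $(d_i,d_{i+1})$ over $S'$. By Lemma \ref{degenerate}, $M'$ has a pure resolution of
type $d$ over $S'$, and Proposition \ref{transfer} gives the required module.
\end{proof}

We now turn to resolutions over $R$. Call a gap {\em short} if it is at most $e-2$.

\begin{thm} \label{main-CM}
Let $k$ have characteristic zero, and let $d$ be admissible of index $p\leq n$. Assume
that no two consecutive gaps among $g_1,\ldots,g_p$ are both short. Then for every $c$
with $p\leq c\leq n$ there is a Cohen--Macaulay $R$-module of codimension $c$ with a pure
resolution of type $d$.
\end{thm}

\begin{proof}
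Put
$$I_i=[d_i,\,d_i+e-1] \quad \mbox{for $0\leq i<p$}, \qquad
  I_i=[d_i,\,d_{i+1}-1] \quad \mbox{for $p\leq i\leq c$}.$$
The intervals of the second kind have fewer than $e$ elements, because
$d_{i+1}<d_{i+2}=d_i+e$. The overlaps are the indices $i\leq p$ for which $g_i$ is
short, so no two of them are consecutive. For such an index we have $\#I_{i-1}=e$. We
also have $\max I_{i-1}\leq\max I_i$, which is clear for $i<p$ and follows from
$d_{p+1}\geq d_{p-1}+e$ for $i=p$. So Proposition \ref{construction} applies.

For $i<p$ the module $F_i$ is free over $R'$ and generated in degree $d_i$. For
$i\geq p$ it has a pure resolution over $R'$ of type
$$(d_i,\,d_{i+1},\,d_i+e,\,d_{i+1}+e,\ldots)=(d_i,\,d_{i+1},\,d_{i+2},\,d_{i+3},\ldots).$$
By Lemma \ref{degenerate}, $\Tor_l^{R'}(M',k)$ is nonzero and concentrated in degree
$d_l$ for every $l\geq 0$. We conclude by Proposition \ref{transfer}.
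\end{proof}

For quadrics no gap is short, and we get another construction of pure resolutions of the
types found in \cite{SV}. For cubics the hypothesis is again automatic, so the
classification is complete.

\begin{corol} \label{cubics}
Let $f$ be any nonzero cubic form over a field of characteristic zero, and let
$0\leq c\leq n$. An infinite strictly increasing sequence $d$ is the type of the pure
resolution of a Cohen--Macaulay $R$-module of codimension $c$ if and only if
$$d_{i+2}\geq d_i+3 \quad \mbox{for $i<c$}, \qquad \qquad
  d_{i+2}=d_i+3 \quad \mbox{for $i\geq c$}.$$
In particular, every type of infinite pure resolution over $R$ is realized by a module of
finite length.
\end{corol}

\begin{proof}
The conditions are necessary by Proposition \ref{necessary}. A short gap equals $1$,
while two consecutive gaps of an admissible sequence add up to at least $3$. So Theorem
\ref{main-CM} shows that they are sufficient. The last statement is the case $c=n$.
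\end{proof}

\begin{rmk}
The construction is explicit. Take $e=3$, $c=2$ and $d=(0,1,3,5,6,8,\ldots)$. The
intervals are $[0,2]$, $[1,3]$ and $[3,4]$. The first two form a block, with
$$\Omega=\{(0,1),(0,2),(0,3),(1,3),(2,3)\}.$$
Since $\dim U_s=s_2-s_1$, we obtain over $R'=k[y_1,y_2,\eps]/(\eps^3)$ a module with
Hilbert function $(9,12,9)$ and with minimal resolution
$$\cdots\rt R'(-6)^9\rt R'(-5)^9\rt R'(-3)^9\rt R'(-1)^{15}\rt {R'}^{\,9}.$$
\end{rmk}

\begin{rmk} \label{open}
For $e\geq 4$ there are admissible sequences which do not satisfy the hypothesis of
Theorem \ref{main-CM}, for instance $(0,2,4,7,8,11,\ldots)$ when $e=4$. By Theorem
\ref{main} they are types of pure resolutions as soon as their index is at most $n$. We
do not know whether they are all realized by Cohen--Macaulay modules.
\end{rmk}

\end{document}
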